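\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title{Embeddings of Lorentz-type spaces which cannot be anti-discretized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that several basic weighted inequalities have no explicit characterization, that is, none made of finitely many integrals, suprema, sums, products and powers. Let $p,q\in(0,\infty)$ and $n\ge2$. We construct two pairs of weights $(v,w)$ on $(0,\infty)^n$ which satisfy exactly the same explicit conditions, although the inequality
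\[
 \Big(\int f^qw\Big)^{1/q}\le C\Big(\int f^pv\Big)^{1/p}
\]
for functions nonincreasing in each variable holds for one pair and fails for the other. Hence Sawyer's duality formula has no counterpart in several variables. The same is shown for the two-dimensional Copson-Lorentz and Hardy inequalities on monotone functions, and for the associate space of a Morrey space. For sequences, we find the exact range of exponents in which a formula of this kind exists for the fractional Copson-Lorentz embedding and for the Hardy inequality in weighted Lorentz spaces $\ell^{p,s}$, $1<p,s<\infty$. In the latter case the range is $s\ge p$.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the notation. The problem and the results are described afterwards.

A \emph{weight} is a nonnegative measurable function, or a nonnegative sequence. We write $v(E)$ for the integral or the sum of $v$ over $E$. The relation $A\lesssim B$ means $A\le cB$, where $c$ depends neither on the weights and functions involved nor on the length of the sequences. Two-sided estimates are written $A\approx B$. We put $p'=p/(p-1)$ and use the conventions $1/0=\infty$, $1/\infty=0$, $0\cdot\infty=0$ and $t^0=1$. A nonnegative function on $(0,\infty)^n$ is \emph{decreasing} if it is nonincreasing in each variable, and a set is decreasing if its characteristic function is. Inequalities between points of $(0,\infty)^n$ are meant coordinatewise.

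Let $m,p,q\in(0,\infty)$. Consider the following inequalities for decreasing $f$ on $(0,\infty)^n$:
\begin{align}
 \Big(\int f^qw\Big)^{\frac1q}&\le C\Big(\int f^pv\Big)^{\frac1p},\label{LL}\\
 \Big(\int f^qw\Big)^{\frac1q}&\le C\Big(\int v(x)\Big(\int_{y\ge x}f^mu\dd y\Big)^{\frac pm}\dd x\Big)^{\frac1p},\label{CL}\\
 \Big(\int w(x)\Big(\int_{y\le x}fu\dd y\Big)^q\dd x\Big)^{\frac1q}&\le C\Big(\int f^pv\Big)^{\frac1p}.\label{LG}
\end{align}
The least admissible $C\in[0,\infty]$ is the \emph{optimal constant}. For $n=1$, these are the embeddings $\Lambda\hookrightarrow\Lambda$, $C\!L\hookrightarrow\Lambda$ and $\Lambda\hookrightarrow\Gamma$ between Lorentz and Copson-Lorentz spaces. For $n\ge2$, they play the same role for the multidimensional Lorentz spaces of \cite{BPSo2}.

Such an inequality is usually regarded as characterized only when its validity has been expressed by an \emph{explicit} condition on the weights. The model is Sawyer's duality formula \cite{Sa90}: if $n=q=1<p$, the optimal constant in \eqref{LL} satisfies
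\begin{equation}\label{Sawyer}
 C^{p'}\approx\int_0^\infty\Big(\int_0^tw\Big)^{p'-1}\Big(\int_0^tv\Big)^{1-p'}w(t)\dd t.
\end{equation}
A condition which refers to an auxiliary sequence, or to all sequences or all sets, counts as an intermediate result. The passage from it to an explicit one is the \emph{anti-discretization} of Gogatishvili and Pick \cite{GP}. K\v{r}epela \cite{K} carried it out for \eqref{CL} with $n=1$ and all exponents, and suggested that the method should apply rather universally. It has indeed succeeded for increasingly complicated functionals, see \cite{GKPS,GMPTU,KMT}.

Some older problems have resisted. For $n\ge2$, analogues of \eqref{Sawyer} are known for product weights \cite{BHP} and for radially monotone functions \cite{BJP}. For general weights, \eqref{LL} was characterized in \cite{BPSo} for $p\le q$ and in \cite{BPSt} for $q<p$, but the conditions range over all decreasing sets or over families of them. So does the one-weight criterion for the Hardy operator in \cite{ABGS}. In one variable, Sawyer \cite{Sa84} found an explicit criterion for the Hardy operator between weighted Lorentz spaces $L^{p,s}$ when $s\ge p$. We know of none for $1<s<p$.

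The aim of this paper is to show that anti-discretization can be impossible. Definition \ref{explicit} specifies a class of explicit expressions. It admits any finite nesting of integrals, suprema and rearrangement-invariant norms, combined by sums, products, powers, logarithmic factors and many other functions. Expressions using only integrals, suprema, sums, products and powers are called algebraic. The results are as follows.

\begin{itemize}
\item For $n=2$ and every choice of exponents, none of \eqref{LL}, \eqref{CL}, \eqref{LG} is characterized by explicit conditions, not even by an infinite logical combination of them. For \eqref{LL} this holds for all $n\ge2$ (Theorem \ref{main}). Thus \eqref{Sawyer} does not extend to several variables. Note that \eqref{LG} does have explicit criteria if $n=1$ \cite{Sa90}, and also if $n=2$, $1<p\le q$ and monotonicity is dropped \cite{Sa85}.
\item In the sequence form of \eqref{CL} with $n=1$, replace the inner Copson operator by its fractional version of order $\alpha\in(0,1)$. Then the optimal constant is equivalent to an algebraic expression if and only if $q\ge\max\{m,p\}$ or $m=p$ (Theorem \ref{frac}). For $m\ne p$, only the first of the four cases in \cite{K} survives.
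\item For $1<p,s<\infty$, the optimal constant of the weighted Hardy inequality in $\ell^{p,s}$ is equivalent to an algebraic expression if and only if $s\ge p$ (Theorem \ref{hardy}).
\item The associate space of a Morrey space has no explicit description, and Hausdorff content is not equivalent to an explicit expression (Theorem \ref{morrey}).
\end{itemize}
The second and third results are proved for sequences only. Their versions for functions on $(0,\infty)$ are left open.

The earlier negative results known to us exclude one particular candidate condition. The closest is the example in \cite{BPSo} showing that decreasing sets cannot be replaced by rectangles. To exclude all conditions at once, we adapt the Ehrenfeucht--Fra\"{\i}ss\'e method of model theory (see \cite{L}). More precisely, we use a variant of Hella's bijective games \cite{He}; for related work on logics with sums see \cite{HLNW}. Exact bijective games are of no use on ordered sets, where exact counting identifies every point. Weighted estimates, however, disregard constant factors, and this leaves enough room. Two further ideas come from the same area. Proposition \ref{scales} is in the spirit of the collapse theorems of \cite{BL}, and Section 5 uses the standard locality argument of \cite[Chapter 4]{L}.

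Section 2 contains the definition of explicit expressions and their invariance properties. The core construction is made in Section 3. The embeddings are treated in Section 4, the Hardy inequality in $\ell^{p,s}$ in Section 5, and the Morrey space in Section 6.

\section{Preliminaries}

Variables range over $\Omega$, which is either $(0,\infty)$ with Lebesgue measure or $\{1,\dots,N\}$ with counting measure. A \emph{system of weights} $\omega$ is a finite list of weights, each defined on some power of $\Omega$. A function $\Phi:[0,\infty]^l\to[0,\infty]$ is \emph{stable} if there is a constant $c$ such that $\Phi(a)\le c\,\Phi(b)$ whenever $a_j\le2b_j$ and $b_j\le2a_j$ for all $j$. Examples are constants, sums, products, real powers, maxima, minima and $\log(1+t)$.

\begin{df}\label{explicit}
\emph{Explicit expressions} are obtained by finitely many applications of these rules.
\begin{itemize}
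\item[(E1)] If $x,y,x_j$ are variables and $v$ is a weight of the system, then $x$, $(x-y)_+$ and $v(x_1,\dots,x_l)$ are explicit.
\item[(E2)] If $F_1,\dots,F_l$ are explicit and $\Phi$ is stable, then $\Phi(F_1,\dots,F_l)$ is explicit.
\item[(E3)] If $F$ and $G$ are explicit, then so are $\int_\Omega F\dd x$, $\sup_xF$, $\operatorname{ess\,sup}_xF$ and $\varrho(F^*)$. Here $F^*$ is the nonincreasing rearrangement of $x\mapsto F$ with respect to $G\dd x$, and $\varrho$ is any functional on nonincreasing functions such that $\varrho(\varphi)\lesssim\varrho(\psi)$ whenever $\varphi(t)\le2\psi(t/2)$ for all $t$.
\end{itemize}
The functions $\Phi$ and $\varrho$ may depend on the exponents, but not on the weights or on $N$. Upper integrals are used if measurability fails. The \emph{depth} of an expression is the largest number of nested uses of (E3). An \emph{explicit condition} is a statement $F(\omega)<\infty$, where $F$ has no free variables. An expression is \emph{algebraic} if it uses only constants, sums, products and real powers in (E2), and only integrals and suprema in (E3).
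\end{df}

\begin{rem}
Since $\chi_{\{0\}}(t)=(1+\infty\cdot t)^{-1}$, the indicators of the relations $x\le y$, $x<y$ and $x=y$ are algebraic. Variable limits of integration are therefore allowed. In particular, \eqref{Sawyer}, the three conditions of \cite{Sa85} and all the conditions $A_1,\dots,A_{12}$ of \cite{K} are algebraic.

The definition does not admit differences of general expressions, or their substitution into the arguments of weights, or arbitrary fixed kernels. Some restriction is necessary for the question to make sense. Indeed, the supremum over decreasing sets in \cite{BPSo} can be taken over a countable family $\{D_j\}$, and the kernel $\chi_{D_{\lceil t\rceil}}(x)$ would disguise it as a supremum over $t>0$.
\end{rem}

Let $D=\N$ or $D=\{1,\dots,N\}$. Weights on $\N^l$ are identified with step weights on $(0,\infty)^l$ by means of $x\mapsto\lceil x\rceil$, and expressions are then evaluated on $\Omega=(0,\infty)$. For finite $D$ we take $\Omega=D$.

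\begin{df}
Two systems $\omega^0,\omega^1$ on $D$ are \emph{$(k,K)$-indistinguishable} if there are relations $\sim_0,\dots,\sim_k$ between tuples of equal length from $D$ with the following properties.
\begin{itemize}
\item[(G1)] The empty tuple is $\sim_k$-related to itself.
\item[(G2)] If $\x\sim_i\y$, then $x_j<x_l$ is equivalent to $y_j<y_l$. Moreover, the numbers $x_j-1$ and $(x_l-x_j-1)_+$, and the values of $\omega^0$ at entries of $\x$, agree up to the factor $K$ with the corresponding numbers for $\y$ and $\omega^1$.
\item[(G3)] If $i\ge1$ and $\x\sim_i\y$, there are maps $\beta,\beta':D\to D$, each at most $K$-to-one, such that $(\x,x)\sim_{i-1}(\y,\beta x)$ and $(\x,\beta'y)\sim_{i-1}(\y,y)$ for all $x,y\in D$.
\end{itemize}
\end{df}

\begin{prop}\label{inv}
Let $F$ be an explicit expression of depth at most $k$ without free variables. If $\omega^0,\omega^1$ are $(k,K)$-indistinguishable, then $F(\omega^0)\approx F(\omega^1)$ with constants depending only on $F$ and $K$.
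\end{prop}

\begin{proof}
For real tuples, let $\x\sim_i\y$ mean that $\lceil\x\rceil\sim_i\lceil\y\rceil$ and $x_j-y_j\in\Z$ for all $j$. Let $\beta$ and $\beta'$ act on the unit intervals by translations. Write $F^c$ for the value of $F$ at $\omega^c$. We show by induction on the construction of $F$ that $F^0(\x)\approx F^1(\y)$ whenever $\x\sim_i\y$ and $i$ is at least the depth of $F$.

For (E1), this follows from (G2). Indeed, $x_j$ and $(x_l-x_j)_+$ are sums of a number controlled by (G2) and of nonnegative fractional terms, which are the same for $\y$. For (E2), iterate the definition of stability. For (E3), we have $F^0(\x,x)\le cF^1(\y,\beta x)$ for all $x$, and likewise for $G$. Also, $\int\varphi\circ\beta\le K\int\varphi$ for every $\varphi\ge0$. This gives the upper estimate for integrals and for both kinds of suprema. It also gives
\[
 \int_{\{F^0(\x,\cdot)>\lambda\}}G^0(\x,x)\dd x\le cK\int_{\{F^1(\y,\cdot)>\lambda/c\}}G^1(\y,y)\dd y,\qquad\lambda>0.
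\]
Hence $(F^0)^*(t)\le c\,(F^1)^*(t/(cK))$, and the estimate for $\varrho$ follows. The reverse estimates are obtained with $\beta'$.
\end{proof}

In one variable we shall need rapidly growing weights, for which (G2) fails. The next result removes the growth.

\begin{prop}\label{scales}
Consider an inequality for finite sequences. Substitute for its weights fixed algebraic expressions in an auxiliary system $\omega$ and in the sequence $T_n:=\exp(\nu^n)$, and denote the resulting optimal constant by $C(\omega,\nu)$. Suppose that for all $k\in\N$ and $\delta>0$ there are $(k,4)$-indistinguishable systems on some $\{1,\dots,N\}$ with
\[
 \limsup_{\nu\to\infty}C(\omega^0,\nu)<\delta\liminf_{\nu\to\infty}C(\omega^1,\nu).
\]
Then the optimal constant of the inequality is not equivalent to an algebraic expression in its weights.
\end{prop}

\begin{proof}
Write $F\simeq G$ if, for every fixed $N$, $\omega$ and choice of the free variables, the two sides are both identically $0$ in $\nu$, or both identically $\infty$, or finite and positive with ratio tending to $1$. A \emph{monomial} is a product $T_\z^e=T_{z_1}^{e_1}\cdots T_{z_l}^{e_l}$, where $l\ge0$, $z_1<\dots<z_l$ and all $e_j\ne0$. The ratio of two different monomials tends to $0$ or to $\infty$. Which of these happens depends only on the exponents and on the mutual order of the indices.

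We claim that every algebraic expression in $\omega$ and $T$ satisfies
\begin{equation}\label{nf}
 F(\x)\simeq\sum_e\sum_\z c_e(\x,\z)\,T_\z^e,
\end{equation}
where $e$ runs over a finite set, the $c_e$ are explicit expressions in $\omega$ alone, and both depend only on $F$. This is clear for (E1). It is preserved by sums, products and summation over a variable, since equal monomials can be collected by indicators of order relations. For $\sup_x$, replace $c_e$ by $\sup_xc_e$; both sides then have the same leading term.

It remains to treat powers. The case in which some coefficient is infinite, and the case in which all of them vanish, have explicit indicators, and the power is then a constant. Otherwise, multiply $c_e(\x,\z)$ by the indicator of the event that every larger monomial has coefficient zero. This indicator is explicit, and \eqref{nf} remains valid. Exactly one term is now nonzero, and we raise that term to the given power. The claim is proved.

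Suppose now that $C(\omega,\nu)\approx F$ with $F$ algebraic. By \eqref{nf}, $\lim_{\nu\to\infty}F$ exists and is an explicit expression $F^\flat(\omega)$. Namely, it is $\infty$ if some coefficient is infinite or some unbounded monomial has a nonzero coefficient, and it is the coefficient of the empty monomial otherwise. Let $k$ be at least the depth of $F^\flat$. Proposition \ref{inv} gives
\[
 \liminf C(\omega^1,\nu)\lesssim F^\flat(\omega^1)\lesssim F^\flat(\omega^0)\lesssim\limsup C(\omega^0,\nu)
\]
with constants independent of $\delta$. This is a contradiction for small $\delta$.
\end{proof}

\section{Construction of indistinguishable weights}

\begin{df}
Let $k,M_1,\dots,M_k\in\N$. Put $B_i:=(2\cdot4^{k+1}+1)M_i$, and let $J_i$ consist of the middle $M_i$ elements of $\{0,\dots,B_i-1\}$. The \emph{tree} $\T$ of \emph{height} $k$ is the lexicographically ordered set of words
\[
 x=(a_k,b_k;\,a_{k-1},b_{k-1};\,\dots;\,a_1,b_1),\qquad0\le a_i,b_i<B_i,
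\]
called \emph{leaves}. The digits $a_i,b_i$ form the $i$-th \emph{group}. Fixing the groups $k,\dots,i+1$ defines a \emph{cell of generation} $i$, and fixing $a_i$ as well defines a \emph{row of generation} $i$. Thus $\T$ has generation $k$ and the leaves have generation $0$. The \emph{children} of a cell of generation $i$ are its subcells of generation $i-1$.

A \emph{colouring rule} consists of a finite set $\Sigma$ and of maps $\gamma_i:\Sigma\times\{0,\dots,B_i-1\}^2\to\Sigma$. If a cell of generation $i$ has colour $c$, its child with digits $a_i,b_i$ receives the colour $\gamma_i(c,a_i,b_i)$. Giving $\T$ the colour $c$ thus determines a colouring $\col_c$ of all cells. We require that for all $i,c,c'$ there be an at most two-to-one map $\tau$, sending $J_i^2$ into itself and fixing all other pairs, such that
\begin{equation}\label{tau}
 \gamma_i(c',\tau(a,b))=\gamma_i(c,a,b)\qquad\text{for all }a,b.
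\end{equation}
\end{df}

In Lemma \ref{sim} and Theorem \ref{game} we also allow the groups to contain further \emph{idle} digits, with arbitrary bases, which the colouring ignores. They will be needed only in Theorem \ref{frac}.

For integers, let $d\asymp_\eps d'$ mean $|d-d'|\le\eps\min\{|d|,|d'|\}$. Two tuples of leaves $\x,\y$ are \emph{$\eps$-similar} if the following holds at every digit position. If $B$ is the base and $d_j,d_j'$ are the digits of $x_j,y_j$ at this position, then
\[
 d_j\asymp_\eps d_j',\qquad B-1-d_j\asymp_\eps B-1-d_j',
\]
and $d_j-d_l\asymp_\eps d_j'-d_l'$ whenever $x_j$ and $x_l$ agree at all preceding positions.

\begin{lem}\label{sim}
Let $\x,\y$ be $\eps$-similar, where $\eps\le\frac14$.
\begin{itemize}
\item[(i)] The leaves $x_j,x_l$ share as many initial digits as $y_j,y_l$ do, and they are in the same order. In particular, $\eps$-similarity is symmetric.
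\item[(ii)] A digit of $x_j$ is minimal, or maximal, if and only if the same digit of $y_j$ is.
\item[(iii)] The numbers of leaves before $x_j$, after $x_j$, and strictly between $x_j$ and $x_l$ agree up to the factor $2$ with those for $\y$.
\end{itemize}
\end{lem}

\begin{proof}
If $d\asymp_\eps d'$, then either $d=d'$, or the two have the same sign and absolute values at least $4$. This gives (i) and (ii). It also shows that $d-1$ and $d'-1$ agree up to the factor $2$ if $d\ge1$. Each number in (iii) is a linear combination of digits $d$, of their complements $B-1-d$, and of $|d_l-d_j|-1$ at the first position where $x_j$ and $x_l$ differ. The coefficients are nonnegative and are the same for $\y$.
\end{proof}

Fix two colours $c,c'$. For $0\le i\le k$, write $\x\sim_i\y$ if the tuples are $4^{-i-1}$-similar and, for every $j$,
\begin{itemize}
\item the leaves $x_j$ and $y_j$ have the same groups $i,\dots,1$;
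\item the cells $Q\ni x_j$ and $Q'\ni y_j$ of generation $i$ satisfy $\col_c(Q)=\col_{c'}(Q')$.
\end{itemize}
Then $\sim_i$ implies $\sim_{i-1}$, and related tuples satisfy $\col_c(x_j)=\col_{c'}(y_j)$. The empty tuple is related to itself for every $i$. The following theorem is the core of the paper.

\begin{thm}\label{game}
The relations $\sim_i$ on $\T$ satisfy {\rm(G3)} with $K=4$.
\end{thm}

\begin{proof}
By symmetry, it suffices to construct $\beta$. Let $\x\sim_i\y$, $i\ge1$, and $\eps:=4^{-i-1}$. Given a leaf $x$, we define the digits of $y=\beta x$ from left to right.

\emph{Step 1.} Consider a position in the groups $k,\dots,i+1$, with base $B$. Let $I$ be the set of those $j$ for which $x_j$ agrees with $x$ at all preceding positions. Call $0$, $B-1$ and the digits $d_j$, $j\in I$, the \emph{nodes}. Put $\varphi(0)=\varphi(B-1):=0$ and $\varphi(d_j):=d_j'-d_j$. By similarity, $\varphi$ is well defined and $\eps$-Lipschitz. Extend it affinely between the nodes, and let $\psi(d)$ be an integer nearest to $\varphi(d)$. If $d$ is the digit of $x$, let $d':=d+\psi(d)$ be the digit of $y$.

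For each node $e$, the number $\varphi(e)$ is an integer, so
\[
 |\psi(d)-\varphi(e)|\le2|\varphi(d)-\varphi(e)|\le2\eps|d-e|.
\]
Hence $d-e\asymp_{4\eps}d'-(e+\varphi(e))$. This shows that $0\le d'<B$, and it is what $4\eps$-similarity requires at this position.

If $d_1+\psi(d_1)=d_2+\psi(d_2)$, then $|d_1-d_2|\le\eps|d_1-d_2|+1$, so $|d_1-d_2|\le1$. Thus $d\mapsto d'$ is at most two-to-one. Now, as long as $y$ follows the digits of some $y_j$, the leaf $x$ follows those of $x_j$. At the first position where this ceases, there are at most two possibilities for the digit of $x$. Afterwards $I$ is empty and the digits are unchanged. We have therefore defined an at most two-to-one map $Q\mapsto Q'$ on the cells of generation $i$, and $x_j\in Q$ holds if and only if $y_j\in Q'$.

\emph{Step 2.} Let $x\in Q$. If $\col_c(Q)=\col_{c'}(Q')$, keep all remaining digits of $x$. Otherwise, $Q$ contains no $x_j$. In this case, apply the map $\tau$ from \eqref{tau} for the colours of $Q$ and $Q'$ to $(a_i,b_i)$, and keep all other remaining digits. A digit which is changed moves by less than $M_i$ within $J_i$. It has distance at least $4^{k+1}M_i$ from $0$ and from $B_i-1$, so $4\eps$-similarity is not violated.

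In both cases, the cells of generation $i-1$ containing $x$ and $y$ have the same colour, and the groups $i-1,\dots,1$ are unchanged. Hence $(\x,x)\sim_{i-1}(\y,y)$, and $\beta$ is at most four-to-one.
\end{proof}

To handle all depths at once, take for each $h\in\N$ a tree $\T_h$ of height $h$ with colours $0,1$. Split $\{3,4,\dots\}$ into consecutive finite \emph{blocks}. Label each block by the leaves of one of the trees, in increasing or in decreasing order. Call two tuples $\x,\y$ from $\N$ \emph{$k$-matched} if
\begin{itemize}
\item for each $h\ge k$, the entries labelled by $\T_h$ lie in the same blocks for $\x$ as for $\y$, their labels form $\frac14$-similar tuples, and corresponding labels satisfy $\col_0(x_j)=\col_1(y_j)$;
\item all other entries of $\x$ and $\y$ coincide.
\end{itemize}

\begin{cor}\label{glue}
Suppose that, for each $k$, the values of $\omega^0$ and $\omega^1$ at $k$-matched tuples agree up to a factor depending only on $k$. Then $\omega^0$ and $\omega^1$ satisfy the same explicit conditions.
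\end{cor}

\begin{proof}
Fix $k$. Let $\x\sim_i\y$ mean that the tuples are $k$-matched and that their labels from $\T_h$ are $\sim_i$-related for each $h\ge k$. Lemma \ref{sim} and the assumption give (G2). For (G3), use Theorem \ref{game} on each block labelled by $\T_h$ with $h\ge k$, and the identity elsewhere. Now apply Proposition \ref{inv}.
\end{proof}

We describe the two-colour rule used in Sections 4 and 6. Choose a nonempty segment $J_i'\subset J_i$. A cell of generation $i$ is \emph{concentrated} if its children of colour $1$ are those with $(a_i,b_i)\in J_i'\times J_i$. It is \emph{spread} if they are those with $(a_i,b_i)\in J_i\times J_i'$. All other children have colour $0$. We declare the cells of one colour to be concentrated and those of the other colour to be spread. Then \eqref{tau} holds, with $\tau$ the identity or the transposition of $J_i^2$.

Put $E^c:=\{x\in\T;\ \col_c(x)=1\}$. The \emph{core} $Q^\circ$ of a cell $Q$ of positive generation is the set of $x\in Q$ such that all strictly smaller cells containing $x$ have colour $1$. Let $G\subset E^1$ be the core of $\T$ in the colouring $\col_1$. It is divided equally among
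\[
 P_i:=\prod_{j>i}|J_j|\,|J_j'|
\]
cells of generation $i$. Put $P:=P_0=|G|$. Every core of generation $i$ has $P/P_i$ leaves.

\begin{lem}\label{small}
Fix $k$ and $\eta,\delta>0$, and let $c_i>0$ be numbers which do not depend on $M_1,\dots,M_i$. Then $M_1,\dots,M_k$ can be chosen so that the following holds. If a subadditive set function $\sigma$ satisfies
\begin{equation}\label{core}
 \sigma(Q^\circ)\le c_iM_i^{-\eta}
\end{equation}
for all $i\ge1$ and all cells $Q$ of generation $i$ with $\col_0(Q)=0$, then $\sigma(E^0)\le\delta$.
\end{lem}

\begin{proof}
Every $x\in E^0$ lies in the core of the smallest cell of colour $0$ which contains it. Hence
\[
 \sigma(E^0)\le\sum_{i=1}^k(B_k\cdots B_{i+1})^2c_iM_i^{-\eta}.
\]
Choose $M_k,M_{k-1},\dots,M_1$, in this order, so that each term is at most $\delta/k$.
\end{proof}

\section{Embeddings of Lorentz-type spaces}

\begin{thm}\label{main}
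Let $m,p,q\in(0,\infty)$. Consider one of the following inequalities for decreasing functions:
\begin{itemize}
\item[(i)] inequality \eqref{LL} with $n\ge2$;
\item[(ii)] inequality \eqref{CL} with $n=2$;
\item[(iii)] inequality \eqref{LG} with $n=2$.
\end{itemize}
Then there are locally bounded weights $u,v,w^0,w^1$ such that $(u,v,w^0)$ and $(u,v,w^1)$ satisfy the same explicit conditions, while the inequality holds for $w=w^0$ and fails for $w=w^1$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $n=2$. For each $k$, take a tree $\T_k$ with $|J_i'|=1$, in which the cells of colour $1$ are concentrated. Assign to it two consecutive blocks, the first labelled increasingly and the second decreasingly. The blocks of $\T_{k+1}$ follow those of $\T_k$. For $x,y\in\T_k$, let $S(x,y)$ be the product of the unit interval labelled $x$ in the first block and the one labelled $y$ in the second. For a row $R$, put $S_R:=S(\min R,\max R)$.

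Call a leaf \emph{inner} if $0<b_1<B_1-1$. All leaves of $E^0\cup E^1$ are inner. If $z\in R$ is inner, then $\min R<z<\max R$, so $S_R$ lies below and to the left of $S(z,z)$. Thus every decreasing $f$ satisfies
\begin{equation}\label{mono}
 f_z:=\sup_{S(z,z)}f\le\inf_{S_R}f=:f_R.
\end{equation}
Put $\kappa_R:=1/P_i$ for the rows of generation $i$, and suppose that $\sum_{R\subset\T_k}\kappa_Rf_R^p\le1$. The core of a cell $Q$ of colour $0$ and generation $i$ is divided equally among $M_i$ rows. Summing over these rows, we get
\[
 \frac1P\sum_{z\in Q^\circ}f_z^q\le\frac1{M_i}\sum_Rf_R^q\le P_i^{q/p}M_i^{-\min\{1,q/p\}}.
\]
This is an estimate of the form \eqref{core}. Put $e_k^c(z):=P^{-1}\chi_{E^c}(z)+\delta_k$ for inner $z$, and $e_k^c(z):=0$ otherwise. By Lemma \ref{small} and \eqref{mono}, we can choose the $M_i$, and then $\delta_k>0$, so that
\begin{equation}\label{one}
 \sum_{z\in\T_k}e_k^0(z)f_z^q\le4^{-k}\Big(\sum_{R\subset\T_k}\kappa_Rf_R^p\Big)^{q/p}
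\end{equation}
for all decreasing $f$.

Let $D_k$ be the least decreasing set containing all $S(z,z)$ with $z\in G$. For $R\subset\T_k$, it meets $S_R$ only if $R$ meets $G$. There are $P_i$ such rows of generation $i$. Hence
\begin{equation}\label{two}
 \sum_{R\subset\T_k,\ S_R\cap D_k\ne\varnothing}\kappa_R\le k,\qquad\sum_{z\in G}e_k^1(z)\ge1.
\end{equation}

\emph{Step 2.} Choose $\lambda_k\ge1$ with $\lambda_k\ge\sum_{j<k}\lambda_j\sum_{R\subset\T_j}\kappa_R$. For rows and leaves of $\T_k$, put
\[
 v:=\lambda_k\kappa_R\ \text{ on }S_R,\qquad w^c:=2^k\lambda_k^{q/p}e_k^c(z)\ \text{ on }S(z,z),
\]
and let these weights vanish elsewhere. Define
\[
 [f]_-^p:=\sum_Rv(S_R)\inf_{S_R}f^p,\qquad[f]_+^p:=\sum_Rv(S_R)\sup_{S_R}f^p,
\]
where the sums run over the rows of all trees. The set $D_k$ misses the squares of the later trees. Therefore \eqref{one} and \eqref{two} give
\begin{equation}\label{gap}
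 \sum_zw^0(S(z,z))f_z^q\le[f]_-^q,\qquad\frac{w^1(D_k)}{[\chi_{D_k}]_+^q}\ge\frac{2^k}{(k+1)^{q/p}}\to\infty.
\end{equation}
Since $[f]_-^p\le\int f^pv\le[f]_+^p$, inequality \eqref{LL} holds for $w^0$ and fails for $w^1$.

By Lemma \ref{sim}, similarity preserves equality of leaves, the property of being inner, and the property of being the two ends of a row of a given generation. On the squares of any one tree, $w^0$ and $w^1$ are comparable because $\delta_k>0$. Hence Corollary \ref{glue} applies, and (i) is proved for $n=2$.

If $n>2$, multiply $v$ by $\prod_{j>2}\chi_{(0,1]}(x_j)$ and $w^c$ by $\prod_{j>2}\chi_{(1,2]}(x_j)$. The inequality for $w^0$ follows by considering $f(x_1,x_2,1,\dots,1)$. Its failure for $w^1$ follows by considering $D_k\times(0,2]^{n-2}$. Corollary \ref{glue} still applies.

\emph{Step 3.} To prove (ii), arrange the pairs $(k,i)$ by increasing $k$ and, for equal $k$, by decreasing $i$. Let $u:=U_{k,i}>0$ on the squares $S_R$ of generation $i$ in $\T_k$, and $u:=0$ elsewhere. Choose these constants so that the integral of $u$ over the squares of all later pairs is at most $U_{k,i}$. Replace $v$ by $vu^{-p/m}$.

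Let $x\in S_R$. The quadrant $\{y\ge x\}$ meets $S_{R'}$ only if $R'\subset R$ or $R'$ belongs to a later tree. Thus
\[
 |S_R\cap\{y\ge x\}|\,\inf_{S_R}f^m\le\frac1{U_{k,i}}\int_{y\ge x}f^mu\dd y\le2\sup_{S_R}f^m.
\]
The functional on the right of \eqref{CL} therefore lies between constant multiples of $[f]_-$ and $[f]_+$. Now (ii) follows from \eqref{gap} and Corollary \ref{glue}.

\emph{Step 4.} To prove (iii), keep $v$ from Step 2. Let $u:=U_k>0$ on $S(z,z)$ for inner $z\in\T_k$, and $u:=0$ elsewhere. If $x$ lies in such a square, then $\{y\le x\}$ meets no other square $S(z',z')$ of $\T_k$ or of a later tree. By \eqref{mono},
\[
 |S(z,z)\cap\{y\le x\}|\,\inf_{S(z,z)}f\le\frac1{U_k}\int_{y\le x}fu\dd y\le f_z+\frac{C_k}{U_k}[f]_-,
\]
where $C_k$ depends only on the earlier trees. Choose $U_k$ successively so that $(C_k/U_k)^q\sum_{z\in\T_k}w^0(S(z,z))\le2^{-k}$. By \eqref{gap}, inequality \eqref{LG} holds with the weight $w^0u^{-q}$ and fails with $w^1u^{-q}$. Corollary \ref{glue} applies as before.
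\end{proof}

\begin{rem}
In (i) and (iii), the weight $v$ can be made strictly positive. It suffices to add a positive integrable function which is constant on products of blocks, where $(0,2]$ counts as a block.
\end{rem}

We return to one variable. Let $0<\alpha<1$. The embedding of the fractional Copson-Lorentz sequence space into $\Lambda^q(w)$ is the inequality
\begin{equation}\label{FCL}
 \Big(\sum_{n=1}^Nw_nf_n^q\Big)^{\frac1q}\le C\Big(\sum_{n=1}^Nv_n\Big(\sum_{j=n}^N\frac{u_jf_j^m}{(j-n+1)^{1-\alpha}}\Big)^{\frac pm}\Big)^{\frac1p},\qquad f_1\ge\dots\ge f_N\ge0.
\end{equation}
The value $\alpha=1$ would give the sequence form of the inequality studied in \cite{K}.

\begin{thm}\label{frac}
Let $m,p,q\in(0,\infty)$ and $0<\alpha<1$. The optimal constant in \eqref{FCL} is equivalent to an algebraic expression in $u,v,w$ if and only if $q\ge\max\{m,p\}$ or $m=p$.
\end{thm}

\begin{proof}
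Passing to $f^m$, we may assume that $m=1$. Denote the functional on the right of \eqref{FCL} by $\|f\|$, and put $W_n:=\sum_{j\le n}w_j$.

\emph{Sufficiency.} This part is standard. Let $q\ge t:=\max\{1,p\}$, and write $f^t=\sum_nc_n\chi_{[1,n]}$ with $c_n\ge0$. As functions of $f^t$, the $t$-th power of the left-hand side is subadditive and $\|f\|^t$ is superadditive. Hence $C=\sup_nW_n^{1/q}\|\chi_{[1,n]}\|^{-1}$. If $q<p=1$, then \eqref{FCL} is an embedding between two $\Lambda$ spaces. With $r:=q/(1-q)$, its optimal constant satisfies $C^r\approx\sum_nw_nW_n^r\|\chi_{[1,n]}\|^{-r}$, see \cite{BG}.

\emph{Necessity.} Two cases remain. In both we take a tree of height $k$ with $|J_i'|=1$.
\begin{itemize}
\item[(a)] If $p>1$ and $q<p$, let the cells of colour $1$ be spread.
\item[(b)] If $p<1$ and $q<1$, let the cells of colour $1$ be concentrated.
\end{itemize}
Regard the leaves as rows of generation $0$. Let $h_i$ be the number of rows of generation $i$ which meet $G$. Then $h_0=P$, and for $i\ge1$ we have $h_i=P_iM_i$ in (a) and $h_i=P_i$ in (b). For $g\ge0$ on $\T$, put $\mu(R):=P^{-1}\sum_{x\in R}g_x$ and
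\[
 [g]^p:=\sum_{i=0}^kh_i^{p-1}\sum_{R\text{ of generation }i}\mu(R)^p.
\]
Then $[\chi_G]^p=k+1$.

Suppose that $[g]\le1$. Let $Q$ be a cell of colour $0$ and generation $i\ge1$, and let $\langle\cdot\rangle$ denote the mean value over $Q^\circ$. In case (a), the core lies in a single row $R$, so
\[
 \langle g\rangle\le P_i\mu(R)\le P_iM_i^{-1/p'},\qquad\langle g^p\rangle\le P_i.
\]
Since $q<p$, the H\"older inequality gives $\langle g^q\rangle\le c_iM_i^{-\eta}$, where $\eta=\eta(p,q)>0$ and $c_i$ is a power of $P_i$. In case (b), the core is divided equally among $M_i$ rows, and $\sum_R\mu(R)^p\le P_i^{1-p}$. By concavity of the $q$-th power,
\[
 \langle g^q\rangle\le\frac1{M_i}\sum_R\big(P_iM_i\mu(R)\big)^q\le P_i^{q/p}M_i^{q-\min\{1,q/p\}},
\]
and the last exponent is negative. By Lemma \ref{small}, for any $\delta>0$ we can thus fix the $M_i$ so that
\begin{equation}\label{model}
 \Big(\frac1P\sum_{x\in E^0}g_x^q\Big)^{1/q}\le\delta\,[g]\qquad\text{for all }g\ge0.
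\end{equation}

Next, insert an idle digit with base $L$ after each $a_i$ and each $b_i$. Identify the enlarged tree with $\{1,\dots,N\}$, and the original leaves with the words whose idle digits vanish. Rows and the sets $G$, $E^c$ still consist of original leaves. For a row $R$ of generation $i$, put $\rho_i:=\max R-\min R+1$. Define
\[
 v_n:=P^{-p}\sum_ih_i^{p-1}\rho_i^{(1-\alpha)p},\qquad e^c_n:=P^{-1}\chi_{E^c}(n),
\]
where the sum runs over those $i$ for which $n$ is the first element of a row of generation $i$. The value $v_n$ depends only on which digits of $n$ vanish. By Lemma \ref{sim} and Theorem \ref{game}, the systems $\omega^c:=(v,e^c)$ are $(k,4)$-indistinguishable.

With $T$ as in Proposition \ref{scales}, put $u_n:=T_n$, $w_n:=e_n^cT_n^q$ and $g_n:=T_nf_n$. Then
\[
 \|f\|^p=\sum_{i=0}^kh_i^{p-1}\sum_{R\text{ of generation }i}\Big(\frac1P\sum_{j\ge\min R}\Big(\frac{\rho_i}{j-\min R+1}\Big)^{1-\alpha}g_j\Big)^p\ge[g]^p.
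\]
So \eqref{model} yields $C(\omega^0,\nu)\le\delta$.

For $\omega^1$, take $f_n:=\max_{j\ge n}\chi_G(j)/T_j$. This sequence is nonincreasing, the left-hand side of \eqref{FCL} is at least $1$, and $g\to\chi_G$ as $\nu\to\infty$. Let $j\in G$. If $j\in R$, then $j-\min R+1\ge\rho_i/3$; for $i\ge1$ this holds because the digit $b_i$ of $j$ lies in $J_i$. If $j>\max R$, then $j-\min R\ge L\rho_i$. Therefore
\[
 \lim_{\nu\to\infty}\|f\|^p\le\sum_{i=0}^kh_i^{p-1}\sum_{R\text{ of generation }i}\Big(\frac{3|G\cap R|}P+L^{\alpha-1}\Big)^p\le4^p(k+1)
\]
if $L$ is large. Hence $\liminf C(\omega^1,\nu)\ge\frac14(k+1)^{-1/p}$. Since $\delta$ is arbitrary for each $k$, Proposition \ref{scales} completes the proof.
\end{proof}

\section{The Hardy inequality in Lorentz spaces}

For a nonnegative sequence $f$, put
\[
 \|f\|_{p,s,v}:=\Big(s\int_0^\infty t^{s-1}v(\{f>t\})^{s/p}\dd t\Big)^{1/s}.
\]
The index $v$ is omitted if $v\equiv1$. For a strictly positive $v$, we consider the inequality
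\begin{equation}\label{HL}
 \|Hf\|_{p,s,w}\le C\|f\|_{p,s,v},\qquad Hf(n):=\sum_{j\le n}u_jf_j,
\end{equation}
for all $f\ge0$ on $\{1,\dots,N\}$. This is the sequence form of the inequality of \cite{Sa84}, with $u_j$ in the role of the length of the $j$-th step.

\begin{thm}\label{hardy}
Let $1<p,s<\infty$. The optimal constant in \eqref{HL} is equivalent to an algebraic expression in $u,v,w$ if and only if $s\ge p$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $s\ge p$. Sawyer's criterion \cite{Sa84} takes the form
\[
 C\approx A:=\sup_nw([n,N])^{1/p}\,\big\|\chi_{[1,n]}\,u/v\big\|_{p',s',v}.
\]
We recall the argument. Duality of Lorentz spaces gives $A\lesssim C$. For $l\in\Z$, let $n_l$ be the largest $n$ with $w([n,N])>2^l$, or $0$ if there is none. Then
\[
 \|Hf\|_{p,s,w}^s\lesssim\sum_l2^{\frac{ls}p}Hf(n_l)^s\lesssim\sum_l2^{\frac{ls}p}\Big(\sum_{n_{l+1}<j\le n_l}u_jf_j\Big)^s\lesssim A^s\sum_l\|f\chi_{(n_{l+1},n_l]}\|_{p,s,v}^s,
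\]
where the second step is \cite[Proposition 2.2]{K}. The last sum is at most $\|f\|_{p,s,v}^s$ because $s\ge p$.

To see that $A$ is equivalent to an algebraic expression, put $\gamma:=s'/p'\le1$. We claim that
\[
 \|\varphi\|_{p',s',v}^{s'}\approx\sum_jv_j\varphi_j^{s'}\Big(\sum_nv_n(1+\varphi_j/\varphi_n)^{-2p'}\Big)^{\gamma-1}.
\]
Let $a_l:=2^{lp'}v(\{2^l\le\varphi<2^{l+1}\})$ and $b_l:=\sum_j2^{-p'|j-l|}a_j$. The two sides are equivalent to $\sum a_l^\gamma$ and $\sum a_lb_l^{\gamma-1}$, respectively. The claim follows from $a_l\le b_l$, from $\sum b_l^\gamma\lesssim\sum a_l^\gamma$, and from the H\"older inequality $\sum a_l^\gamma\le(\sum a_lb_l^{\gamma-1})^\gamma(\sum b_l^\gamma)^{1-\gamma}$.

\emph{Necessity.} Let $1<s<p$.

\emph{Step 1.} We encode a graph in the weights. Let $\Gamma$ be a finite graph with at least one edge, with linearly ordered vertices, and with degrees at most $\Delta$. Give each vertex $i$ a block of $\Delta$ consecutive positions, and let $\bar\imath$ be the last of them. To each neighbour $j$ of $i$, assign its own position $n(i,j)$ in this block. Put
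\[
 u_{n(i,j)}:=T_{\bar\imath}/T_{\bar\jmath},\qquad v_{n(i,j)}:=T_{\bar\jmath}^{-p},\qquad w_{\bar\imath}:=T_{\bar\imath}^{-p}.
\]
Where they are not yet defined, let $u=w=0$ and $v=1$. These weights are fixed algebraic expressions in $T$ and in the system $\omega=(a,b)$. Here $a$ is the indicator of the pairs $(n,\bar\imath)$ with $n$ in the block of $i$, and $b$ is the indicator of the pairs $(n(i,j),\bar\jmath)$.

In \eqref{HL} it suffices to consider $f$ supported on the positions $n(i,j)$. Write $f_{n(i,j)}=T_{\bar\jmath}\,g_{ij}$ and $\varphi_j(t):=t^p\,|\{i;\ g_{ij}>t\}|$. As $\nu\to\infty$, the dilates in the following integral move apart, so
\[
 \|f\|_{p,s,v}^s=s\int_0^\infty\Big(\sum_j\varphi_j(t/T_{\bar\jmath})\Big)^{s/p}\frac{\mathrm dt}t\longrightarrow\sum_j\|(g_{ij})_i\|_{p,s}^s.
\]
Since $Hf(\bar\imath)=T_{\bar\imath}\,(\sum_jg_{ij}+o(1))$, the same computation gives $\|Hf\|_{p,s,w}^s\to\sum_i(\sum_jg_{ij})^s$. These functions of $g$ are homogeneous and nondecreasing in each variable, and their limits are continuous. The convergence is thus uniform on the unit cube, and
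\[
 \lim_{\nu\to\infty}C(\omega,\nu)=C_\Gamma:=\sup_g\frac{\big(\sum_i(\sum_jg_{ij})^s\big)^{1/s}}{\big(\sum_j\|(g_{ij})_i\|_{p,s}^s\big)^{1/s}}.
\]

If $\Gamma$ has a $\Delta$-regular component, taking $g=1$ on its edges gives $C_\Gamma\ge\Delta^{1-1/p}$. Suppose instead that $\Gamma$ is a forest. Choose a root in each component, and let $\pi(i)$ be the parent of $i$. Then
\[
 \sum_ig_{i\pi(i)}^s\le\Delta^{1-\frac sp}\sum_j\|(g_{ij})_i\|_{p,s}^s,\qquad
 \sum_i\Big(\sum_{j:\,\pi(j)=i}g_{ij}\Big)^s\le\Delta^{s-1}\sum_j\|(g_{ij})_i\|_{p,s}^s.
\]
Hence $C_\Gamma\le\Delta^{1/s-1/p}+\Delta^{1-1/s}$, which is $o(\Delta^{1-1/p})$ since $1<s<p$. By Proposition \ref{scales}, it remains to find, for all $k$ and $\Delta\ge3$, a forest $\Gamma^0$ and a graph $\Gamma^1$ with a $\Delta$-regular component whose systems $\omega^0,\omega^1$ are $(k,4)$-indistinguishable.

\emph{Step 2.} Finite $\Delta$-regular graphs of arbitrarily large girth exist by \cite{ES}. Let $Z$ be one whose girth exceeds $2^{k+1}+1$. Each ball $Z_c$ with centre $c$ and radius $2^k$ then spans a subgraph without cycles.

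Take a tree $\T$ of height $k$ with $M_i^2>|Z|$, and use the vertices of $Z$ as colours. Fix $z_i\in J_i^2$. The child in position $z_i$ inherits the colour of its parent. The other children get colours which depend only on their positions, in such a way that every colour occurs in $J_i^2\setminus\{z_i\}$. Then \eqref{tau} holds with a map $\tau$ which moves only $z_i$. The only leaf whose colour depends on that of $\T$ is $z:=(z_k;\dots;z_1)$.

Fix a colour $c_0$ and put $S^0_x:=Z_{\col_{c_0}(x)}$ for $x\in\T$. Let $S^1_x:=S^0_x$ for $x\ne z$, and $S_z^1:=Z$. For $\iota=0,1$, let $\Gamma^\iota$ have the vertex set $Z\times\T$. Join $(h,x)$ to $(h',x)$ if $h$ and $h'$ are adjacent and both lie in $S_x^\iota$. Then $\Gamma^0$ is a forest, while $\Gamma^1$ has a copy of $Z$ as a component. Moreover,
\begin{equation}\label{local}
 S_y^1\cap Z_c=Z_{\col_c(y)}\cap Z_c\qquad\text{for all }c\in Z,\ y\in\T.
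\end{equation}
The positions are the triples $(h,x,t)$, $1\le t\le\Delta$, ordered lexicographically. The position $(h,x,t)$ is assigned to the edge towards the $t$-th neighbour of $h$, if that edge is present.

\emph{Step 3.} Call two tuples of positions $\sim_i$-related if they have the same $h$- and $t$-coordinates and their indices can be divided into \emph{clusters} such that
\begin{itemize}
\item the $h$-coordinates from different clusters have distance greater than $2^i$ in $Z$;
\item each cluster has a centre $c$ within distance $2^k-2^i$ of all its $h$-coordinates, and its leaf coordinates are $\sim_i$-related in $\T$ with respect to the colours $c_0$ and $c$.
\end{itemize}
Positions with equal or adjacent $h$-coordinates belong to the same cluster. Hence (G2) follows from Lemma \ref{sim} and \eqref{local}.

To verify (G3), treat each $h\in Z$ separately. If $h$ is within distance $2^{i-1}$ of an $h$-coordinate of some cluster, then this cluster is unique, and a new position $(h,x,t)$ is added to it. Otherwise, the new position forms a new cluster with centre $h$. In both cases, keep $h$ and $t$, and map $x$ by Theorem \ref{game}. The extended tuples are $\sim_{i-1}$-related, and the map is at most four-to-one. The map $\beta'$ is obtained in the same way.
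\end{proof}

\section{Associate space to the Morrey space}

The last example concerns functions of one variable and a space without weights. Let $1\le p<\infty$ and $0<\lambda<1$. The Morrey space $X$ on $(0,\infty)$ and its associate space are given by
\[
 \|f\|_X:=\sup_I\Big(|I|^{-\lambda}\int_I|f|^p\Big)^{1/p},\qquad\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int_0^\infty|fg|,
\]
where $I$ runs over bounded intervals. The known duality theorems for $X$ use an infimum over atomic decompositions \cite{Zo}, or the Hausdorff content \cite{AX}. The latter is $\mathcal H^\lambda_\infty(E):=\inf\sum_j|I_j|^\lambda$, the infimum being taken over all covers of $E$ by intervals.

\begin{thm}\label{morrey}
{\rm(i)} There are nonnegative functions $g^0\in X'$ and $g^1\notin X'$ which satisfy the same explicit conditions.

{\rm(ii)} The content $\mathcal H^\lambda_\infty(E)$ is not equivalent to an explicit expression in $\chi_E$, even for finite unions of intervals.
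\end{thm}

\begin{proof}
Take a tree of height $k$ with $|J_i'|=M_i':=\lceil M_i^\lambda\rceil$, in which the cells of colour $1$ are spread. Identify its leaves with consecutive unit intervals. Let $\ell_i$ be the length of a cell of generation $i$, and put $N:=\ell_k$. Below, $C_k\ge1$ denotes constants depending only on $k$ and $\lambda$. Since $M_jM_j'\ge M_j^{2\lambda}$, we have $P_i^{-1}\le C_k(\ell_i/N)^\lambda$. We claim that
\begin{equation}\label{frost}
 P^{-1}|G\cap I|\le C_k(|I|/N)^\lambda\qquad\text{for every interval }I.
\end{equation}
This is clear if $|I|\le1$ or $|I|\ge N$. Otherwise, let $|I|=t\ell_{i-1}$ with $1\le t\le B_i^2$. Then $I$ meets at most $t/B_i+2$ rows of generation $i$. In each of them it meets at most $\min\{3t,M_i'\}$ cells of generation $i-1$ which intersect $G$. Consequently,
\[
 \frac{|G\cap I|}P\le\frac{tM_i'/B_i+6t^\lambda(M_i')^{1-\lambda}}{P_iM_iM_i'}\le\frac1{P_i}\Big(\frac t{M_i^2}+\frac{6t^\lambda}{M_i^{1+\lambda^2}}\Big)\le\frac{C_k}{P_i}\Big(\frac{|I|}{\ell_i}\Big)^\lambda,
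\]
because $1+\lambda^2\ge2\lambda$. This proves \eqref{frost}. It gives
\[
 \mathcal H_\infty^\lambda(E^1)\ge N^\lambda/C_k,\qquad\|\chi_{E^1}\|_{X'}\ge\Theta/C_k,\qquad\text{where }\Theta:=P^{1-1/p}N^{\lambda/p},
\]
the second estimate by testing with a multiple of $\chi_G$.

On the other hand, the core of a cell $Q$ of colour $0$ and generation $i$ has measure at most $P$. It lies in an interval of length at most $2M_i^{\lambda-1}N$. Using also the H\"older inequality, we get
\[
 \mathcal H^\lambda_\infty(Q^\circ)\le2N^\lambda M_i^{-\lambda(1-\lambda)},\qquad\|\chi_{Q^\circ}\|_{X'}\le2\Theta M_i^{-\lambda(1-\lambda)/p}.
\]
By Lemma \ref{small}, for any $\delta>0$ we can arrange that $\mathcal H_\infty^\lambda(E^0)\le\delta N^\lambda$ and $\|\chi_{E^0}\|_{X'}\le\delta\Theta$. The functions $\chi_{E^0}$ and $\chi_{E^1}$ are $(k,4)$-indistinguishable by Lemma \ref{sim} and Theorem \ref{game}, the points outside the tree being kept fixed. Thus (ii) follows from Proposition \ref{inv}.

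For (i), place such trees $\T_k$ on consecutive blocks, with $\delta:=4^{-k}/C_k$. On the $k$-th block put $g^c:=2^kC_k\Theta^{-1}\chi_{E^c}+\delta_k$, and let $g^c:=0$ on $(0,2]$. Choose $\delta_k>0$ so small that the added constant contributes at most $2^{-k}$ to the norm in $X'$. Then $\|g^0\|_{X'}\le2$, while $\|g^1\|_{X'}\ge2^k$ for every $k$. Corollary \ref{glue} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AX} D.~R.~Adams and J.~Xiao, \emph{Nonlinear potential analysis on Morrey spaces and their capacities}, Indiana Univ. Math. J. \textbf{53} (2004), 1629--1663.

\bibitem{ABGS} N.~Arcozzi, S.~Barza, J.~L.~Garcia-Domingo and J.~Soria, \emph{Hardy's inequalities for monotone functions on partially ordered measure spaces}, arXiv:math/0505105.

\bibitem{BHP} S.~Barza, H.~P.~Heinig and L.-E.~Persson, \emph{Duality theorem over the cone of monotone functions and sequences in higher dimensions}, J. Inequal. Appl. \textbf{7} (2002), 79--108.

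\bibitem{BJP} S.~Barza, M.~Johansson and L.-E.~Persson, \emph{A Sawyer duality principle for radially monotone functions in $\mathbb R^n$}, J. Inequal. Pure Appl. Math. \textbf{6} (2005), Article 44.

\bibitem{BPSo} S.~Barza, L.-E.~Persson and J.~Soria, \emph{Sharp weighted multidimensional integral inequalities for monotone functions}, Math. Nachr. \textbf{210} (2000), 43--58.

\bibitem{BPSo2} S.~Barza, L.-E.~Persson and J.~Soria, \emph{Multidimensional rearrangement and Lorentz spaces}, Acta Math. Hungar. \textbf{104} (2004), 203--224.

\bibitem{BPSt} S.~Barza, L.-E.~Persson and V.~D.~Stepanov, \emph{On weighted multidimensional embeddings for monotone functions}, Math. Scand. \textbf{88} (2001), 303--319.

\bibitem{BL} M.~Benedikt and L.~Libkin, \emph{Relational queries over interpreted structures}, J. ACM \textbf{47} (2000), 644--680.

\bibitem{BG} G.~Bennett and K.-G.~Grosse-Erdmann, \emph{Weighted Hardy inequalities for decreasing sequences and functions}, Math. Ann. \textbf{334} (2006), 489--531.

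\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{GKPS} A.~Gogatishvili, M.~K\v{r}epela, L.~Pick and F.~Soudsk\'y, \emph{Embeddings of Lorentz-type spaces involving weighted integral means}, J. Funct. Anal. \textbf{273} (2017), 2939--2980.

\bibitem{GMPTU} A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v{c}inov\'a and T.~\"Unver, \emph{Embeddings between generalized weighted Lorentz spaces}, arXiv:2210.12988.

\bibitem{GP} A.~Gogatishvili and L.~Pick, \emph{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. \textbf{47} (2003), 311--358.

\bibitem{He} L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

\bibitem{HLNW} L.~Hella, L.~Libkin, J.~Nurmonen and L.~Wong, \emph{Logics with aggregate operators}, J. ACM \textbf{48} (2001), 880--907.

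\bibitem{K} M.~K\v{r}epela, \emph{Embeddings and associated spaces of Copson-Lorentz spaces}, arXiv:1612.03725.

\bibitem{KMT} M.~K\v{r}epela, Z.~Mihula and H.~Tur\v{c}inov\'a, \emph{Discretization and antidiscretization of Lorentz norms with no restrictions on weights}, arXiv:2011.00104.

\bibitem{L} L.~Libkin, Elements of Finite Model Theory, Springer, Berlin, 2004.

\bibitem{Sa84} E.~Sawyer, \emph{Weighted Lebesgue and Lorentz norm inequalities for the Hardy operator}, Trans. Amer. Math. Soc. \textbf{281} (1984), 329--337.

\bibitem{Sa85} E.~Sawyer, \emph{Weighted inequalities for the two-dimensional Hardy operator}, Studia Math. \textbf{82} (1985), 1--16.

\bibitem{Sa90} E.~Sawyer, \emph{Boundedness of classical operators on classical Lorentz spaces}, Studia Math. \textbf{96} (1990), 145--158.

\bibitem{Zo} C.~T.~Zorko, \emph{Morrey space}, Proc. Amer. Math. Soc. \textbf{98} (1986), 586--592.

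\end{thebibliography}
\end{document}
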